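\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ptop}{P_{\rm top}}
\newcommand{\Pseq}{P_{\rm seq}}
\newcommand{\Plim}{P_{\rm lim}}
\newcommand{\Xseq}{X_{\rm seq}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\var}{\operatorname{var}}

\title[Computability of pressure on coded shifts]{A counting proof of the computability of topological pressure on coded shifts}
\author{Claude}
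\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burr, Das, Wolf, and Yang on the computability of topological pressure on coded shifts, in the sharper form found by Hedges. The existing proofs induce on the generators and pass through the thermodynamic formalism of a countable full shift. We instead sum over the concatenations of generators that have one fixed length, and compare this sum with an invariant measure by the Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem. The argument treats all continuous potentials at once, gives an explicit algorithm, and removes the hypothesis of unique representation. We also give a short proof of the companion theorem on the non-computability of the pressure from the language alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The topological pressure of a continuous potential on a shift space is the infimum of a sequence of numbers, each of which can be calculated from finitely many admissible words. A computer with access to the language can therefore approximate the pressure from above. To know when to stop, it also needs lower bounds that converge to the pressure. Spandl \cite{Spandl} showed that the pressure is computable for sofic shifts, which have finite descriptions.

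Burr, Das, Wolf, and Yang \cite{BDWY} extended this result to the coded shifts of Blanchard and Hansel \cite{BH}, which are built from a countable list of words called generators. Their lower bounds are the pressures of the sofic shifts obtained by truncating the list. They proved that these bounds converge to the pressure for a class of potentials called $FSSP(X)$, and that the pressure is not computable outside a larger class $FSP(X)$. Hedges \cite{Hedges} recently identified the limit of the bounds for every continuous potential. He deduced computability on all of $FSP(X)$, and showed that the two classes can differ.

The two proofs take the same route. They assume that every bi-infinite concatenation of generators has a unique decomposition, and identify the first return map to the beginning of a generator with a countable full shift. They transfer a measure to that shift by the formulas of Kac and Abramov, apply the variational principle and the finite-alphabet approximation theorem for countable shifts, and lift the resulting measures back. This is done for ergodic measures and locally constant potentials, and the general case follows by approximation.

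Our proof stays in the given shift space and rests on two observations. First, concatenations of generators that have the \emph{same length} can be joined freely, and the result can be cut apart again without ambiguity. So a weighted count of these words is a lower bound for the pressure. Second, after a shift, every bi-infinite concatenation begins with such words for infinitely many lengths. By the Borel--Cantelli lemma, this is enough for the same counts to bound the free energy of every measure carried by the concatenations.

\subsection{Main results}
Let $\Sigma=\cA^\bZ$ be the full shift over a finite alphabet $\cA$, with shift map $f$. Let $\cG=\{g_1,g_2,\dots\}$ be a set of nonempty words, listed in any order and possibly with repetitions. We write $\Xseq$ for the set of points of $\Sigma$ that are bi-infinite concatenations of words of $\cG$. Its closure $X$ is the \emph{coded shift} with \emph{generating set} $\cG$, and $X_m$ is the coded shift with generating set $\{g_1,\dots,g_m\}$. The set $\cG$ is a \emph{unique representation} if every point of $\Xseq$ can be cut into generators in only one way.

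Let $\cM_X$ be the set of invariant Borel probability measures on $X$. The \emph{free energy} of $\mu\in\cM_X$ for a potential $\phi\in C(X,\bR)$ is $P_\mu(\phi)=h_\mu(f)+\int\phi\,d\mu$.

\begin{definition}[\cite{BDWY}]\label{def:FSP}
With the convention $\sup\emptyset=-\infty$, let
\[
\Pseq(\phi)=\sup\{P_\mu(\phi):\mu(\Xseq)=1\},\qquad
\Plim(\phi)=\sup\{P_\mu(\phi):\mu(\Xseq)=0\}.
\]
The set $FSP(X)$ consists of the potentials with $\Ptop(\phi)=\Pseq(\phi)$. The set $FSSP(X)$ is the uniform closure of the set of potentials with $\Pseq(\phi)>\Plim(\phi)$.
\end{definition}

Both sets depend on $\cG$. Let $\Sigma_{\rm coded}$ be the collection of coded shifts in $\Sigma$, each presented by its language and a generating set. The notions from computability theory in the next statement are defined in Section~\ref{sec:comp}.

\begin{thmA}
Let $X$ be a coded shift with an arbitrary generating set $\cG$. Then $FSSP(X)\subset FSP(X)$, and the following statements hold.
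\begin{enumerate}[\rm(i)]
\item For every $\phi\in C(X,\bR)$, we have $\lim_{m\to\infty}\Ptop(X_m,\phi)=\Pseq(\phi)$. In particular, this limit is $\Ptop(\phi)$ when $\phi\in FSP(X)$.
\item A single Turing machine, independent of $X$ and $\cG$, computes $\Ptop(\phi)$ for all $\phi\in FSP(X)$ from oracles for the language of $X$, for $\cG$, and for $\phi$.
\item If $\phi\in C(\Sigma,\bR)$ and $\phi|_X\notin FSP(X)$, then the function $\Ptop(\cdot,\phi)$ on $\Sigma_{\rm coded}$ is not computable at $X$.
\end{enumerate}
\end{thmA}

This contains \cite[Theorem A]{BDWY}, where $\cG$ is a unique representation and Parts (i) and (ii) concern $\phi\in FSSP(X)$. For unique representations, Parts (i) and (ii) in the form above are due to Hedges \cite{Hedges}. Our contribution is the proof and, as far as we know, the extension to arbitrary generating sets. The whole dynamical argument is Proposition~\ref{prop:main}, which uses only the variational principle and the theorems of Birkhoff and Shannon--McMillan--Breiman. The algorithm compares two finite sums, so Spandl's theorem is not needed either.

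Each of the two observations above adapts a familiar idea. Joining orbit segments of a common length underlies Katok's horseshoes \cite{Katok}, and Pavlov \cite{Pavlov} counts concatenations of a fixed length to estimate the entropy of coded shifts. The Borel--Cantelli estimate is known in information theory as Barron's lemma \cite{Barron}. It is a form of the standard comparison between a measure and the entropy or pressure of a noncompact set that carries it \cite{Bowen,PP}.

We also reprove the second theorem of \cite{BDWY}. Let $\Sigma_{\rm invariant}$ be the collection of all shift spaces in $\Sigma$, each presented by its language only.

\begin{thmB}[\cite{BDWY}]
Let $X_0\in\Sigma_{\rm invariant}$ and $\phi_0\in C(\Sigma,\bR)$. If every equilibrium state of $\phi_0|_{X_0}$ has positive entropy, then the function $(X,\phi)\mapsto\Ptop(X,\phi)$ on $\Sigma_{\rm invariant}\times C(\Sigma,\bR)$ is not computable at $(X_0,\phi_0)$.
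\end{thmB}

As in \cite{BDWY}, and as sketched for the entropy in \cite{BWsurvey}, we approximate $X_0$ by shifts made of points with periodic tails. The density of zero-entropy shifts is well known; see \cite{FT,PS} for stronger results. The proof in \cite{BDWY} selects, in each relevant transitive component of a shift of finite type, a periodic orbit with a controlled average of $\phi_0$. We observe that any choice of tails works, because weak$^*$ compactness controls the averages.

\begin{corollary}[\cite{BDWY}]\label{cor:entropy}
The function $\htop$ on $\Sigma_{\rm invariant}$ is computable at $X_0$ exactly when $\htop(X_0)=0$, and the same machine works at all such $X_0$.
\end{corollary}

\subsection*{Outline}
Sections~\ref{sec:dyn} and~\ref{sec:comp} fix notation and state the classical results that we use. We prove Theorem~A in Section~\ref{sec:coded}, and Theorem~B and Corollary~\ref{cor:entropy} in Section~\ref{sec:general}. Section~\ref{sec:concl} contains two remarks on the method.

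\section{Preliminaries on shift spaces}\label{sec:dyn}

\subsection{Words and concatenations}
A \emph{shift space} is a nonempty closed set $X\subset\Sigma$ with $f(X)=X$. We write $x[i,j)=x_i\cdots x_{j-1}$ and $\cL(X,n)=\{x[0,n):x\in X\}$. The \emph{language} of $X$ is $\cL(X)=\bigcup_n\cL(X,n)$. The \emph{cylinder} of $w\in\cL(X,n)$ is $[w]=\{x\in X:x[0,n)=w\}$.

For a coded shift, the invariant set $\Xseq$ is the image of the continuous map
\[
\bN^\bZ\times\bN_0\to\Sigma,\qquad
\bigl((i_k)_k,j\bigr)\mapsto f^j(\cdots g_{i_{-1}}.\,g_{i_0}g_{i_1}\cdots).
\]
Hence it is measurable for the completion of every Borel probability measure \cite[Theorem 21.10]{Kechris}, and Definition~\ref{def:FSP} makes sense for every $\cG$. The concatenations of $g_1,\dots,g_m$ form the image of the compact set $\{1,\dots,m\}^\bZ\times\{0,\dots,\ell\}$, where $\ell$ is the greatest length of these generators. So they form a closed set, and
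\begin{equation}\label{eq:nested}
X_1\subset X_2\subset\cdots\subset\Xseq.
\end{equation}

\subsection{Pressure and free energy}
Let $X$ be a shift space, let $\phi\in C(X,\bR)$, and put $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. For $w\in\cL(X,n)$, let $\phi^+(w)$ and $\phi^-(w)$ be the maximum and the minimum of $S_n\phi$ on $[w]$. The \emph{topological pressure} is
\begin{equation}\label{eq:pressure}
\Ptop(\phi)=\lim_{n\to\infty}\frac1n\log Z_n(\phi)=\inf_{n}\frac1n\log Z_n(\phi),
\qquad Z_n(\phi)=\sum_{w\in\cL(X,n)}e^{\phi^+(w)}.
\end{equation}
We write $\Ptop(Y,\phi)$ for the pressure of the restriction of $\phi$ to a shift space $Y$, and $\htop(Y)=\Ptop(Y,0)$. The \emph{variational principle} says that $\Ptop(\phi)=\sup_{\mu\in\cM_X}P_\mu(\phi)$, and that it suffices to take ergodic $\mu$; see \cite[Chapter 9]{Walters} for these facts. A measure that attains the supremum is an \emph{equilibrium state}.

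Let $\mu\in\cM_X$, not necessarily ergodic. By Birkhoff's theorem, $\frac1nS_n\phi$ converges almost everywhere to an invariant function with integral $\int\phi\,d\mu$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu([x[0,n)])$ converges almost everywhere to an invariant function with integral $h_\mu(f)$; see, e.g., \cite[Sections 3.2 and 9.3]{VO}. Moreover, for $w\in\cL(X,n)$,
\[
\phi^+(w)-\phi^-(w)\le 2\sum_{k=0}^{n-1}\var_k(\phi)=o(n),
\]
where $\var_k(\phi)=\sup\{|\phi(x)-\phi(y)|:x_i=y_i\text{ for }|i|\le k\}$ tends to zero by uniform continuity. Together, these facts give an integrable function $F$ with $F\circ f=F$ almost everywhere such that
\begin{equation}\label{eq:local}
\frac{\phi^-(x[0,n))-\log\mu([x[0,n)])}{n}\longrightarrow F(x)\quad\text{for $\mu$-a.e.\ $x$},
\qquad \int F\,d\mu=P_\mu(\phi).
\end{equation}

\section{Preliminaries on computability}\label{sec:comp}

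We work in the setting of \cite{BDWY}. On input $n$, an \emph{oracle for the language} of $X$ returns $\cL(X,n)$, and an \emph{oracle for $\cG$} returns $g_n$. An \emph{oracle for a potential} $\phi$ returns the table of a locally constant function $\psi$ with rational values and $\|\phi-\psi\|_\infty<2^{-n}$. The proofs are unchanged if the words of the language or the generators are supplied in order of length.

Let $\Phi$ be a real function of objects that are presented by oracles. A Turing machine \emph{computes} $\Phi$ on a set $S$ if, given $k\in\bN$ and any oracles for any $a\in S$, it halts with a rational number $q$ such that $|q-\Phi(a)|<2^{-k}$. The function $\Phi$ is \emph{computable at} $a$ if some machine does this for $S=\{a\}$ and, in addition, $|q-\Phi(a')|<2^{-k}$ for every $a'$ that has oracles agreeing with the given ones up to the largest input queried \cite{BW}.

\begin{lemma}\label{lem:cont}
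Suppose that $\Phi$ is computable at $a$, and fix oracles for $a$. Let $(a_j)_j$ be a sequence such that, for each $\ell$ and all sufficiently large $j$, some oracles for $a_j$ agree with those for $a$ up to input $\ell$. Then $\Phi(a_j)\to\Phi(a)$.
\end{lemma}

\begin{proof}
For each $k$, the machine makes finitely many queries. Its output is therefore within $2^{-k}$ of both $\Phi(a)$ and $\Phi(a_j)$ for all large $j$.
\end{proof}

\section{The pressure on coded shifts}\label{sec:coded}

Throughout this section, $X$ is a coded shift with generating set $\cG$, and $\phi\in C(X,\bR)$.

\subsection{Two computable sums}
Let $W_{m,n}\subset\cL(X,n)$ be the set of words of length $n$ that are concatenations of words from $\{g_1,\dots,g_m\}$. The counterpart of $Z_n(\phi)$ that gives lower bounds is
\[
z_{m,n}(\phi)=\sum_{w\in W_{m,n}}e^{\phi^-(w)}.
\]
Each word is counted once, however many decompositions it has. We set $\log 0=-\infty$.

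\begin{lemma}\label{lem:sums}
Given $m$, $n$, and oracles for $\cL(X)$, $\cG$, and $\phi$, a Turing machine can list $W_{m,n}$ and approximate $\frac1n\log Z_n(\phi)$ and, if $W_{m,n}\neq\emptyset$, also $\frac1n\log z_{m,n}(\phi)$ to any precision.
\end{lemma}

\begin{proof}
To list $W_{m,n}$, try all concatenations of at most $n$ words from $\{g_1,\dots,g_m\}$. Replacing $\phi$ by $\psi$ changes each of the two numbers by at most $\|\phi-\psi\|_\infty$, so we may replace $\phi$ by a function $\psi$ returned by its oracle. If $\psi$ depends only on the coordinates $-r,\dots,r$, then $S_n\psi(x)$ is a rational number determined by $x[-r,n+r)$. Thus $\psi^\pm(w)$ can be found exactly from the finite list $\cL(X,n+2r)$. Finally, $\exp$ and $\log$ are computable.
\end{proof}

\subsection{Convergence of the lower bounds}
The next proposition is the core of the paper.

\begin{proposition}\label{prop:main}
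For every generating set $\cG$ and every $\phi\in C(X,\bR)$,
\[
\sup_{m,n}\frac1n\log z_{m,n}(\phi)=\lim_{m\to\infty}\Ptop(X_m,\phi)=\Pseq(\phi).
\]
\end{proposition}

\begin{proof}
Denote the supremum by $p$. We first show that
\begin{equation}\label{eq:easy}
\frac1n\log z_{m,n}(\phi)\le\Ptop(X_m,\phi)\le\Pseq(\phi).
\end{equation}
For $w_1,\dots,w_k\in W_{m,n}$, the word $w_1\cdots w_k$ lies in $\cL(X_m,kn)$, and $S_{kn}\phi\ge\sum_i\phi^-(w_i)$ on its cylinder. Distinct $k$-tuples give distinct words, since every $w_i$ has length $n$. Hence $Z_{kn}(\phi|_{X_m})\ge z_{m,n}(\phi)^k$, and letting $k\to\infty$ gives the first inequality. The second follows from the variational principle on $X_m$, because $X_m\subset\Xseq$ by \eqref{eq:nested}.

In particular, $p$ is finite. As $\Ptop(X_m,\phi)$ is nondecreasing in $m$, it remains to prove that $P_\mu(\phi)\le p$ for every $\mu\in\cM_X$ with $\mu(\Xseq)=1$.

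The finite set $W_n=\bigcup_mW_{m,n}$ equals $W_{m,n}$ for large $m$, so $\sum_{w\in W_n}e^{\phi^-(w)}\le e^{np}$. Call a word $w\in W_n$ \emph{light} if
\[
\mu([w])\le n^{-2}e^{\phi^-(w)-np}.
\]
The cylinders of the light words of length $n$ have total measure at most $n^{-2}$. By the Borel--Cantelli lemma, for almost every $x$ only finitely many of the words $x[0,n)$ are light.

Let $E=\{x\in X:x[0,n)\in W_n\text{ for infinitely many }n\}$. For almost every $x\in E$, there are then infinitely many $n$ such that $w=x[0,n)$ belongs to $W_n$ and is not light. For these $n$,
\[
\frac{\phi^-(w)-\log\mu([w])}{n}<p+\frac{2\log n}{n}.
\]
So the function $F$ in \eqref{eq:local} satisfies $F\le p$ almost everywhere on $E$.

Every point of $\Xseq$ has an iterate in $E$: fix a decomposition of the point and shift until a generator begins at the origin. Since $F$ and $\mu$ are invariant and $\mu(\Xseq)=1$, it follows that $F\le p$ almost everywhere. Therefore $P_\mu(\phi)=\int F\,d\mu\le p$.
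\end{proof}

\begin{proof}[Proof of Theorem A]
An ergodic measure gives $\Xseq$ measure $0$ or $1$, so $\Ptop=\max\{\Pseq,\Plim\}$. Thus $\Pseq(\phi)>\Plim(\phi)$ implies $\phi\in FSP(X)$. The set $FSP(X)$ is closed, because $\Ptop$ and $\Pseq$ are $1$-Lipschitz in the uniform norm. Hence $FSSP(X)\subset FSP(X)$.

Part (i) is contained in Proposition~\ref{prop:main}.

For Part (ii), the machine receives $k$ and runs through all triples $(m,n,n')$ with $W_{m,n}\neq\emptyset$. For each triple, it uses Lemma~\ref{lem:sums} to find rational numbers
\[
a\le\frac1n\log z_{m,n}(\phi)\qquad\text{and}\qquad b\ge\frac1{n'}\log Z_{n'}(\phi),
\]
each within $2^{-k-2}$ of the number that it bounds. It halts with output $a$ as soon as $b-a<2^{-k}$. By \eqref{eq:pressure} and \eqref{eq:easy}, we always have $a\le\Ptop(\phi)\le b$, so the output is correct. If $\phi\in FSP(X)$, then \eqref{eq:pressure} and Proposition~\ref{prop:main} provide a triple for which the two numbers differ by less than $2^{-k-1}$. The machine halts at that triple at the latest.

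For Part (iii), note that each word of $\cL(X)$ occurs in a point of the dense set $\Xseq$, and hence in $X_m$ for all large $m$. So, for each $n$, we have $\cL(X_m,n)=\cL(X,n)$ once $m$ is large. Also, the list $g_1,\dots,g_m,g_m,\dots$ generates $X_m$ and agrees with the oracle for $\cG$ up to input $m$. If $\Ptop(\cdot,\phi)$ were computable at $X$, then Lemma~\ref{lem:cont} would give $\Ptop(X_m,\phi)\to\Ptop(X,\phi)$. By Part (i), this means that $\phi|_X\in FSP(X)$.
\end{proof}

A nonempty subset of a unique representation is again a unique representation. So, when $\cG$ is one, Part (iii) also holds within the class of uniquely represented coded shifts.

\section{The pressure on general shift spaces}\label{sec:general}

We begin with the approximation by shifts of zero entropy.

\begin{lemma}\label{lem:zero}
For every shift space $X$ and every $n\in\bN$, there is a shift space $Y_n\subset\Sigma$ with $\cL(Y_n,n)=\cL(X,n)$ and $\htop(Y_n)=0$.
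\end{lemma}

\begin{proof}
For each $u\in\cL(X,n)$, fix letters $l(u)$ and $r(u)$ such that $l(u)\,u$ and $u\,r(u)$ lie in $\cL(X)$. Extend each $w\in\cL(X,n)$ to a point $y_w\in\Sigma$ as follows: repeatedly append $r(u)$, where $u$ consists of the last $n$ letters, and repeatedly prepend $l(u)$, where $u$ consists of the first $n$ letters. Every subword of $y_w$ of length $n$ lies in $\cL(X,n)$. Since this set is finite and the rules are deterministic, both tails of $y_w$ are eventually periodic. Hence $y_w$ has $O(k)$ distinct subwords of length $k$. Let $Y_n$ be the closure of the union of the orbits of the finitely many points $y_w$. Then $\cL(Y_n,n)=\cL(X,n)$ and $|\cL(Y_n,k)|=O(k)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{lem:zero} to $X_0$. All measures in the compact set $\cM_{Y_n}$ have zero entropy, so $\Ptop(Y_n,\phi_0)=\int\phi_0\,d\mu_n$ for some $\mu_n\in\cM_{Y_n}$. Let $\mu\in\cM_\Sigma$ be a weak$^*$ accumulation point of $(\mu_n)_n$. If a word is not in $\cL(X_0)$, then its cylinder in $\Sigma$ is a clopen set that is $\mu_n$-null for all large $n$, and hence $\mu$-null. Thus $\mu\in\cM_{X_0}$.

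Suppose that the pressure is computable at $(X_0,\phi_0)$. Then Lemma~\ref{lem:cont} gives $\Ptop(Y_n,\phi_0)\to\Ptop(X_0,\phi_0)$, so $\Ptop(X_0,\phi_0)=\int\phi_0\,d\mu$. By the variational principle, $\mu$ is an equilibrium state with zero entropy, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
If $\htop$ is computable at $X_0$, then $\htop(X_0)=0$ by Lemmas~\ref{lem:cont} and~\ref{lem:zero}. Conversely, consider the machine that searches for an $n$ with $|\cL(X_0,n)|^{2^k}<2^n$ and then outputs $0$. By \eqref{eq:pressure}, it halts when $\htop(X_0)=0$, and every shift space with the same words of length $n$ has entropy less than $2^{-k}$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Ambiguous generating sets}
The full shift on the generators counts decompositions, whereas $z_{m,n}$ counts words. For $\cG=\{0,00\}$, the word $0^n$ has exponentially many decompositions, although $X$ is a single point. This is why the inducing arguments assume a unique representation. Every coded shift has one \cite{BPR}, but changing the generating set can change $\Xseq$, and with it $\Pseq$. Proposition~\ref{prop:main} applies directly to the generating set that is given.

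\subsection{Sharpness of the algorithm}
Whenever the machine in Part (ii) of Theorem~A halts, its output is correct, whether or not the potential has full sequential pressure. The output is therefore valid for all data consistent with the answers to its queries. Together with Part (iii), this shows that, given an oracle for $\phi\in C(\Sigma,\bR)$, the function $\Ptop(\cdot,\phi)$ on $\Sigma_{\rm coded}$ is computable at $X$ if and only if $\phi|_X\in FSP(X)$. So the comparison of the two sums succeeds at every point where any algorithm does.

\end{document}
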